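\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\CP}{\mathbb{P}}
\numberwithin{equation}{section}

\title[Torsion orders via reciprocity]{Torsion orders of complete intersections via reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 14M10, 14C25, secondary 14E08, 19D45}
\keywords{torsion order, complete intersection, Milnor K-theory}

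\begin{document}

\begin{abstract}
We give a short proof of the logarithmic bound of Lange and Zhang for torsion orders of very general complete intersections, using one degeneration and Weil reciprocity. We also show that an integer $m$ invertible in the ground field divides the torsion order, whatever the Fano index, once one of the degrees exceeds $2m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ and let $e$ be a positive integer. One says that $e\Delta_X$ \emph{decomposes} if
\[
 e\Delta_X=z\times X+Z\quad\text{in }\CH_{\dim X}(X\times_kX)
\]
for a zero-cycle $z$ and a cycle $Z$ lying over a proper closed subset of the second factor. The least such $e$ is the \emph{torsion order} $\Tor(X)$. If there is none, then $\Tor(X)=\infty$, which we regard as divisible by every positive integer.

Such decompositions go back to Bloch and Srinivas \cite{BS83}. A retract rational variety has torsion order $1$, and the degeneration method of Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16} turns this into an effective test for irrationality.

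\subsection{Complete intersections}

The \emph{Fano index} of a complete intersection of multidegree $(d_1,\dots,d_s)$ in $\CP^N$ is $r=N+1-\sum d_i$. Chatzistamatiou--Levine \cite{CL17} bounded the torsion order of a very general Fano complete intersection from above and from below. Schreieder \cite{Sch19,Sch21a} found logarithmic bounds for hypersurfaces, and Lange--Zhang extended them to any codimension. Our aim is a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LZ25}}]\label{thm:main}
Let $k$ be a field and let $m$ be a positive integer invertible in $k$. Let $X$ be a very general complete intersection over $k$ of multidegree $(d_1,\dots,d_s)$ and Fano index $r>0$. If $d_i\geq\log_2(r+m)+m$ for some $i$, then $m$ divides $\Tor(X)$.
\end{theorem}

With one more example, the argument gives a stronger statement.

\begin{theorem}\label{thm:strong}
Let $m\geq2$ be invertible in the field $k$. Let $X$ be a very general complete intersection over $k$ of positive dimension, multidegree $(d_1,\dots,d_s)$ and Fano index $r\in\Z$. Then $m$ divides $\Tor(X)$ if for some $i$ one of the following holds:
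\begin{enumerate}
\item[(a)] $d_i>m$ and $r\leq 2^{d_i-m}-m$;
\item[(b)] $d_i\geq 2m+1$.
\end{enumerate}
\end{theorem}

This contains the refined form \cite[Theorem 5.2]{LZ25} of Theorem \ref{thm:main}. There, with $m$ invertible as before, the numerical conditions are $\dim X\geq4$, $n\geq2$, $d_1\geq n+m$ and
\[
 r\leq 2^n+\sum_{j=0}^{n-1}\binom nj\left\lfloor\frac jm\right\rfloor-m .
\]
If $n\leq m$, the sum vanishes and (a) applies. If $n>m$, then (b) applies. We do not treat the separate results of \cite{LZ25} on quadrics and cubics of small index, products of projective spaces, and Grassmannians.

\subsection{Bounds independent of the dimension}

In characteristic different from $2$, Hotchkiss \cite{Hot26} recently proved that very general hypersurfaces of degree at least five have no decomposition of the diagonal in any positive dimension. B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ26} did the same for quartics. Both proofs work modulo $2$ and rely on alterations and on Schreieder's vanishing theorem for unramified cohomology. Liang--Xu \cite{LX26} extended these results to complete intersections in products of projective spaces and to all characteristics.

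For $m=2$ these papers go further than Theorem \ref{thm:strong}(b), which is an analogue of Hotchkiss's theorem for arbitrary $m$. Their main theorems do not give Theorem \ref{thm:main} for general $m$.

\subsection{Outline of the argument}

The proof in \cite{LZ25} starts from Schreieder's hypersurfaces, whose analysis needs unramified cohomology and alterations. It then raises the dimension one step at a time by the semi-stable degeneration theorem of Lange--Schreieder \cite{LS24}, keeping track of integrality, rationality and rational points at each step. Gr\"obner bases and Rojtman's theorem are used to return to projective space.

We need none of these tools. We use the additional equations to write one of Schreieder's variables as a product of new variables. The resulting affine complete intersection $U$ is again described by a single equation of Schreieder's shape, and it carries an explicit symbol $\alpha=\{x_1,\dots,x_p\}$, longer than the original one. One inequality, \eqref{eq:key}, shows that over a henselian valued field the points of $U$ with $\alpha\neq0$ are bounded. By Weil reciprocity, evaluation of $\alpha$ is then well defined on $\CH_0(U_L)$ for henselian fields $L$. It takes a value of order $m$ at one smooth point and vanishes at another. Lifting these two points to a generic deformation proves the theorem.

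Several ingredients are borrowed. Lemma \ref{lem:pfister} and the shape of \eqref{eq:main} are due to Schreieder \cite{Sch21a}. For $m=2$ and discrete valuations, Lemma \ref{lem:max} and its application to $1+x_1+\dots+x_p$ appear in \cite{Hot26}; see also \cite{BBPZ26}. Proposition \ref{prop:pairing} is a variant of Merkurjev's pairing \cite{Mer08}. The use of Chow groups of open varieties comes from \cite{LS24}. Liang--Xu \cite[\S\S 2.2, 3.1]{LX26} also specialize directly to affine models, including models with graph equations, and study them through symbols and valuations. Equations involving products of new variables occur in the degenerations of \cite{NO22,LZ25}, and the terms $(x_iy_i-1)^m$ in \eqref{eq:second} are suggested by the double cone construction of \cite{Moe23,LS24}. No result of these papers is assumed below.

Section \ref{sec:prelim} contains the standard facts we cite and the lemmas on symbols. Section \ref{sec:degen} gives the degeneration criterion, Section \ref{sec:examples} the examples, and Section \ref{sec:main} the proofs of the two theorems. Theorem \ref{thm:main} does not depend on Section \ref{sec:second}.

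\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We fix a field $k$ with prime field $k_0$ and an integer $m\geq2$ invertible in $k$. Let $K$ be an algebraic closure of $k_0(t)$, with an absolute value extending the $t$-adic one. Thus $K$ is countable, $0<|t|<1$ and $|m|=1$.

For $I\subset\{1,\dots,p\}$ we write $x_I=\prod_{i\in I}x_i$, with $x_\emptyset=1$. We call these the \emph{squarefree monomials} in $x_1,\dots,x_p$.

\subsection{Milnor K-theory}

The Milnor ring $K^M_*(F)$ of a field $F$ is the tensor algebra of $F^*$ modulo the relations $\{a,1-a\}=0$. It is graded commutative and $\{a,a\}=\{a,-1\}$. We always take symbols in $K^M_*(F)/m$. If $F\supset K$, then $-1$ is an $m$-th power, so $\{-1\}=0$ and $\{a,a\}=0$.

A finite extension $F'/F$ has a norm map $\Nm_{F'/F}$. Norms are transitive, and restriction followed by the norm is multiplication by $[F':F]$. A discrete valuation $\ord$ has a residue map $\partial$. It factors through the completion and satisfies $\partial\{\varphi,a_1,\dots,a_p\}=\ord(\varphi)\{\bar a_1,\dots,\bar a_p\}$ for units $a_i$. \emph{Weil reciprocity} states that for a regular proper integral curve $C$ over any field $L$,
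\begin{equation}\label{eq:weil}
 \sum_{c\in C\text{ closed}}\Nm_{\kappa(c)/L}(\partial_c\beta)=0
 \qquad\text{for all }\beta\in K^M_{p+1}(L(C)).
\end{equation}
See \cite[\S\S 1--2, in particular Proposition 2.2]{Ros96}.

\begin{lemma}[Schreieder]\label{lem:pfister}
Let $F\supset K$ be a field and let $x_1,\dots,x_p\in F^*$ satisfy $\alpha:=\{x_1,\dots,x_p\}\neq0$. Let $S=\sum_Ix_Iy_I^m$, where the $y_I\in F$ are not all zero. Then $S\neq0$ and $\alpha\cdot\{S\}=0$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Put $\beta=\{x_1,\dots,x_{p-1}\}\neq0$ and write $S=b+x_pc$, where $b$ and $c$ are sums of the same kind in $x_1,\dots,x_{p-1}$. By induction $b$ and $c$ are not both zero, $\beta\cdot\{b\}=0$ if $b\neq0$, and $\beta\cdot\{c\}=0$ if $c\neq0$. Since $\alpha\cdot\{x_p\}=0$, this settles the case $bc=0$.

If $bc\neq0$, put $v=-x_pc/b$. Then $\alpha=\beta\cdot\{v\}$, so $v\neq1$. Hence $S=b(1-v)\neq0$ and $\alpha\cdot\{S\}=\alpha\cdot\{b\}+\beta\cdot\{v,1-v\}=0$.
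\end{proof}

\subsection{Henselian fields}

A \emph{henselian extension} of $K$ is a field $F\supset K$ with a henselian valuation $|\cdot|$ extending that of $K$. Valuations are written multiplicatively and may have any rank. By Hensel's lemma, every $a\in F$ with $|a-1|<1$ is an $m$-th power.

We use three standard facts \cite[\S\S 4.1, 5.2]{EP05}. A finite extension of a henselian field is henselian. The composite of a henselian valuation with a henselian valuation of its residue field is henselian. Henselization does not change the value group.

\begin{lemma}\label{lem:max}
Let $F$ be a henselian extension of $K$ and let $x_1,\dots,x_p\in F^*$ satisfy $\{x_1,\dots,x_p\}\neq0$. Then for all $y_I\in F$,
\[
 \Bigl|\sum_Ix_Iy_I^m\Bigr|=\max_I|x_Iy_I^m| .
\]
\end{lemma}

\begin{proof}
Let $S$ be the sum and suppose that $|S|<|x_Jy_J^m|$ for some $J$. Then $1-S/(x_Jy_J^m)=\lambda^m$ with $\lambda\in F^*$. Replacing $y_J$ by $\lambda y_J\neq0$ makes the sum zero, contrary to Lemma \ref{lem:pfister}.
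\end{proof}

\begin{lemma}\label{lem:field}
For every $p\geq1$ there are a henselian extension $L$ of $K$ and $\xi_1,\dots,\xi_p\in L^*$ such that $\{\xi_1,\dots,\xi_p\}$ has order $m$, and $1-t\,h(\xi)$ is a non-zero $m$-th power for every Laurent polynomial $h$ over $k_0$.
\end{lemma}

\begin{proof}
Order $|K^*|\times\Z^p$ lexicographically. Let $L$ be the henselization of the rational function field $K(\xi_1,\dots,\xi_p)$ for the valuation
\[
 \Bigl|\sum_\nu c_\nu\xi^\nu\Bigr|=\max_{c_\nu\neq0}\,(|c_\nu|,\nu).
\]
Then $|t\,h(\xi)|<1$, which gives the second assertion.

Let $\omega\colon L^*\to\Z^p$ be the second component of the valuation. For $a\neq0,1$, two of the elements $1$, $a$, $1-a$ have the same value, so $\omega(a)$ and $\omega(1-a)$ are linearly dependent. Therefore $\{a_1,\dots,a_p\}\mapsto\det(\omega(a_1),\dots,\omega(a_p))$ defines a homomorphism $K^M_p(L)/m\to\Z/m$. It sends $\{\xi_1,\dots,\xi_p\}$ to $1$.
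\end{proof}

\subsection{Zero-cycles and very general complete intersections}\label{sec:cycles}

We call a complete intersection \emph{generic} if the coefficients of its equations are algebraically independent over $k_0$. In positive dimension it is then smooth and geometrically integral. We call it \emph{very general} if it becomes isomorphic to a generic one after a field extension. This holds for complete intersections that are very general in the sense of \cite[Definition 2.11]{LZ25}.

We recall three standard facts about cycles.

\begin{enumerate}
\item[(F1)] Let $X$ be very general and suppose that $e\Delta_X$ decomposes. Then for every generic complete intersection $X'$ of the same multidegree, dimension and characteristic, $e\Delta_{X'}$ decomposes after a finite extension of the ground field.

Indeed, let $X_0$ be the complete intersection with indeterminate coefficients, over the field $E_0$ that they generate over $k_0$. Then $e\Delta_{X_0}$ decomposes over some extension of $E_0$. Spreading out the cycles and the rational equivalence, and restricting to a general closed point, gives a decomposition over a finite extension of $E_0$. Finally, $X'$ is a base change of $X_0$.

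\item[(F2)] Let $X$ be smooth, projective and geometrically integral, and suppose that $e\Delta_X$ decomposes. Then $e[P]=e[Q]$ in $\CH_0(X_E)$ for every field extension $E$ and all $P,Q\in X(E)$. This follows by letting the decomposition act on zero-cycles; see \cite[\S 7]{Sch21b}.

\item[(F3)] Let $\mathcal U$ be a separated scheme of finite type over a discrete valuation ring. There is a specialization homomorphism from $\CH_0$ of the generic fibre to $\CH_0$ of the special fibre. It sends the generic point of a section to the closed point of that section \cite[\S 20.3]{Ful98}. Properness is not required. Neither is flatness, as one may pass to the closure of the generic fibre.
\end{enumerate}

\section{Affine degenerations}\label{sec:degen}

\subsection{Symbols with bounded support}

Let $U$ be an affine $K$-scheme of finite type and let $x_1,\dots,x_p$ be units on $U$, with $p\geq1$. For a field $F\supset K$ and $P\in U(F)$ put
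\[
 \alpha(P)=\{x_1(P),\dots,x_p(P)\}\in K^M_p(F)/m .
\]

\begin{definition}
An element $a$ of a henselian extension $F$ of $K$ is \emph{bounded} if $|a|\leq|t|^{-j}$ for some integer $j\geq0$. A point $P\in U(F)$ is \emph{bounded} if $g(P)$ is bounded for all $g\in\mathcal O(U)$. We say that $\alpha$ has \emph{bounded support} if, for every such $F$, all $P\in U(F)$ with $\alpha(P)\neq0$ are bounded.
\end{definition}

The bounded elements form a $K$-subalgebra of $F$, so it is enough to test generators of $\mathcal O(U)$.

\begin{proposition}\label{prop:pairing}
Suppose that $\alpha$ has bounded support, and let $L$ be a henselian extension of $K$. Then $[P]\mapsto\Nm_{\kappa(P)/L}\alpha(P)$ defines a homomorphism
\[
 \Phi\colon\CH_0(U_L)\longrightarrow K^M_p(L)/m .
\]
\end{proposition}

\begin{proof}
The formula defines $\Phi$ on zero-cycles. Let $C_0\subset U_L$ be a closed integral curve and let $\varphi\in L(C_0)^*$. We must show that $\Phi(\operatorname{div}\varphi)=0$. Let $C_1$ be the normalization of $C_0$, let $C\supset C_1$ be its regular proper model, and put $\beta=\{\varphi,x_1,\dots,x_p\}$. The $x_i$ are units on $C_1$, and $\operatorname{div}\varphi$ is the push-forward of the divisor of $\varphi$ on $C_1$. Hence
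\[
 \Phi(\operatorname{div}\varphi)=\sum_{c\in C_1}\ord_c(\varphi)\Nm_{\kappa(c)/L}\alpha(c)
 =\sum_{c\in C_1}\Nm_{\kappa(c)/L}(\partial_c\beta).
\]
By \eqref{eq:weil} it suffices to prove that $\partial_c\beta=0$ for $c\in C\setminus C_1$.

Let $F$ be the completion of $L(C)$ at such a point, $\mathcal O_c\subset F$ its discrete valuation ring, and $\eta\in U(F)$ the tautological point. The field $\kappa(c)$ is finite over $L$, hence henselian. Give $F$ the composite valuation, whose ring $V\subset\mathcal O_c$ is the preimage of the valuation ring of $\kappa(c)$. This makes $F$ a henselian extension of $K$. Its ring of bounded elements is $V[t^{-1}]$, which lies in $\mathcal O_c$.

Since $c\notin C_1$, some function in $\mathcal O(U)$ has a pole at $c$. So $\eta$ is not bounded, and therefore $\alpha(\eta)=0$. Thus $\beta$ vanishes over $F$ and $\partial_c\beta=0$.
\end{proof}

\subsection{Bounded support and torsion orders}

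\begin{theorem}\label{thm:criterion}
Let $f_1,\dots,f_s$ be polynomials on $\aff^N_K$, where $N>s$. Let $x_1,\dots,x_p$ be some of the coordinates, with $p\geq1$, and put
\[
 U=\{f_1=\dots=f_s=0,\ x_1\cdots x_p\neq0\}\subset\aff^N_K .
\]
Assume the following:
\begin{enumerate}
\item[(C1)] $\alpha=\{x_1,\dots,x_p\}$ has bounded support on $U$;
\item[(C2)] there are a henselian extension $L$ of $K$ and a point $P\in U(L)$ such that $\alpha(P)$ has order $m$ and the Jacobian matrix of $f_1,\dots,f_s$ has rank $s$ at $P$.
\end{enumerate}
Then $m$ divides the torsion order of a very general complete intersection $X\subset\CP^N_k$ of multidegree $(d_1,\dots,d_s)$, provided that $d_i\geq\deg f_i$ for all $i$.
\end{theorem}

\begin{proof}
We may assume that $e=\Tor(X)$ is finite. The open subset of $U$ where the Jacobian has rank $s$ is non-empty, so it has a $K$-point $Q$. As $K$ is algebraically closed, $\alpha(Q)=0$.

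For each $i$ and each monomial of degree at most $d_i$, add an element of $\tau K[[\tau]]$ to the corresponding coefficient of $f_i$. Since $K$ is countable, these elements can be chosen algebraically independent over $K$. Call the resulting polynomials $g_i$. Their homogenizations define a generic complete intersection $X'\subset\CP^N$ over $K((\tau))$. By (F1), $e\Delta_{X'}$ decomposes over a finite extension of $K((\tau))$. This extension is a complete discretely valued field with residue field $K$, so it has the form $K((\sigma))$.

Consider
\[
 \mathcal U=\{g_1=\dots=g_s=0,\ x_1\cdots x_p\neq0\}\subset\aff^N_{L[[\sigma]]}.
\]
Its special fibre is $U_L$ and its generic fibre is open in $X'_{L((\sigma))}$. By Hensel's lemma, $P$ and $Q$ lift to sections of $\mathcal U$, with generic points $P'$ and $Q'$. By (F2) we have $e[P']=e[Q']$ on $X'_{L((\sigma))}$, and hence on the generic fibre of $\mathcal U$. By (F3) we get $e[P]=e[Q]$ in $\CH_0(U_L)$. Proposition \ref{prop:pairing} now gives $e\,\alpha(P)=e\,\alpha(Q)=0$, so $m$ divides $e$.
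\end{proof}

\section{Base examples}\label{sec:examples}

\subsection{An affine complete intersection}

\begin{example}\label{ex:ci}
Fix positive integers $n,d_2,\dots,d_s$ and $q$ with $q\leq2^n-1$. Put $p=n+\sum_{i\geq2}(d_i-1)$, and split $\{n+1,\dots,p\}$ into disjoint sets $J_2,\dots,J_s$, where $J_i$ has $d_i-1$ elements. We work in the affine space with coordinates
\[
 x_1,\dots,x_p,\quad u_2,\dots,u_s,\quad y_1,\dots,y_q ,
\]
which has dimension $n+q+d_2+\dots+d_s$. Set $u_1=x_n$ and
\[
 f_i=u_i-u_{i-1}x_{J_i}\qquad(2\leq i\leq s).
\]
Choose distinct non-constant squarefree monomials $\mu_1,\dots,\mu_q$ in the $n$ variables $x_1,\dots,x_{n-1},u_s$, with $\mu_1=x_1\cdots x_{n-1}u_s$. Let $a$ be the multiple of $m$ with $n<a\leq n+m$. Put $\ell=1+x_1+\dots+x_p+u_s$, omitting the last summand if $p=n$, and define
\begin{equation}\label{eq:main}
 f_1=t\ell^a+\sum_{j=1}^q\mu_jy_j^m-\mu_1 .
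\end{equation}
Then $\deg f_1=n+m$ and $\deg f_i=d_i$ for $i\geq2$.
\end{example}

\begin{proposition}\label{prop:ci}
The polynomials of Example \ref{ex:ci} satisfy \textup{(C1)} and \textup{(C2)}.
\end{proposition}

\begin{proof}
On $U$ each $u_i$ is a monomial in $x_1,\dots,x_p$, and $u_s=x_nx_{n+1}\cdots x_p$. So $1,\mu_1,\dots,\mu_q$ become distinct squarefree monomials in $x_1,\dots,x_p$, with $\mu_1=x_1\cdots x_p$. The summands of $\ell$ also become distinct squarefree monomials.

For (C1), take a point of $U$ over a henselian extension at which $\alpha\neq0$. Lemma \ref{lem:max} gives
\[
 H:=|\ell|=\max\{1,|x_1|,\dots,|x_p|,|u_s|\}.
\]
Since $t\ell^a$ is an $m$-th power, the same lemma applies to the sum $t\ell^a+\sum\mu_jy_j^m$, which equals $\mu_1$. As $\mu_1$ is a product of $n$ elements of value at most $H$, we obtain
\begin{equation}\label{eq:key}
 \max\bigl\{|t|H^a,\ |\mu_1y_1^m|,\ \dots,\ |\mu_qy_q^m|\bigr\}=|\mu_1|\leq H^n .
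\end{equation}
Since $a>n$ and $H\geq1$, this yields $H\leq|t|^{-1}$ and $|\mu_1|\geq|t|$. Thus $x_1,\dots,x_p$ and $(x_1\cdots x_p)^{-1}$ are bounded, and hence so are all $u_i$ and $\mu_1/\mu_j$. Finally $|y_j|^m\leq|\mu_1/\mu_j|$, so the $y_j$ are bounded.

For (C2), take $L$ and $\xi_1,\dots,\xi_p$ from Lemma \ref{lem:field}. Set $x_i=\xi_i$, which determines the $u_i$, and set $y_2=\dots=y_q=0$. The equation $f_1=0$ becomes $y_1^m=1-t\ell^a/\mu_1$, which has a solution in $L^*$ by that lemma. At the resulting point $\alpha$ has order $m$. The Jacobian of $f_2,\dots,f_s,f_1$ with respect to $u_2,\dots,u_s,y_1$ is triangular with diagonal $1,\dots,1,m\mu_1y_1^{m-1}$, so it is invertible.
\end{proof}

\subsection{Hypersurfaces of degree at most $2m+1$}\label{sec:second}

\begin{example}\label{ex:second}
Let $M\geq4$ and $p=\lfloor M/2\rfloor+1$. On $\aff^M$ we use the $2p-2$ coordinates $x_1,\dots,x_p,y_4,\dots,y_p,z$, together with one more coordinate $w$ if $M$ is odd. If $M$ is even, set $w=0$. Put $\ell=1+x_1+\dots+x_p$, $\mu=x_1x_2x_3$ and
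\begin{equation}\label{eq:second}
 f=t\ell^{2m}+\mu z^m+x_1w^m+\sum_{i=4}^p\Bigl(t\,x_1x_{i-1}y_i^m+t^{-9}x_{i-1}(x_iy_i-1)^m\Bigr)-\mu .
\end{equation}
As $m\geq2$, we have $\deg f\leq2m+1$.
\end{example}

\begin{proposition}\label{prop:second}
The polynomial of Example \ref{ex:second} satisfies \textup{(C1)} and \textup{(C2)}.
\end{proposition}

\begin{proof}
For (C1), take a point over a henselian extension at which $\alpha\neq0$. By Lemma \ref{lem:max},
\[
 H:=|\ell|=\max\{1,|x_1|,\dots,|x_p|\}.
\]
The squarefree monomials $1$, $\mu$, $x_1$ and $x_1x_{i-1}$, $x_{i-1}$ $(4\leq i\leq p)$ are distinct, and $t$ is an $m$-th power. So the same lemma shows that each individual term in \eqref{eq:second} has value at most $|\mu|$. In particular $|t|H^4\leq|t|H^{2m}\leq|\mu|\leq H^3$. It follows that
\[
 H\leq|t|^{-1},\qquad|\mu|\leq|t|^{-3},\qquad|x_j|\geq|\mu|H^{-2}\geq|t|\quad(j=1,2,3).
\]

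We claim that $|x_i|\geq|t|^5$ for all $i$. Let $i\geq4$ and assume the claim for $i-1$. The two terms with index $i$ give
\[
 |y_i|^m\leq\frac{|\mu|}{|t\,x_1x_{i-1}|}\leq|t|^{-10},
 \qquad
 |x_iy_i-1|^m\leq\frac{|t|^9|\mu|}{|x_{i-1}|}\leq|t|<1 .
\]
Hence $|y_i|\leq|t|^{-5}$ and $|x_iy_i|=1$, which proves the claim. So all $x_i^{\pm1}$ and $y_i$ are bounded. So are $z$ and $w$, because $|z|\leq1$ and $|w|^m\leq|x_2x_3|$.

For (C2), use Lemma \ref{lem:field} and set $x_i=\xi_i$, $y_i=\xi_i^{-1}$ and $w=0$. The terms containing $t^{-9}$ vanish, and $f=0$ becomes $z^m=1-t\,h(\xi)$ for a Laurent polynomial $h$ over $k_0$. This has a solution in $L^*$. At the resulting point $\alpha$ has order $m$ and $\partial f/\partial z=m\mu z^{m-1}\neq0$.
\end{proof}

\section{Main results}\label{sec:main}

Let $X\subset\CP^N_k$, so that $N=r-1+\sum d_i$. We reorder the degrees so that the hypothesis holds for $d_1$.

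\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $m=1$, so let $m\geq2$. Put $n=d_1-m$ and $q=r+m-1$. The hypothesis gives $n\geq1$ and $1\leq q\leq2^n-1$. Example \ref{ex:ci} then provides polynomials of degrees $d_1,\dots,d_s$ in
\[
 n+q+d_2+\dots+d_s=N
\]
variables. Proposition \ref{prop:ci} and Theorem \ref{thm:criterion} show that $m$ divides $\Tor(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
(a) The preceding proof applies whenever $q=r+m-1\geq1$. Suppose that $r<2-m$. Keeping $N$ fixed, lower the degrees one unit at a time towards $(m+1,1,\dots,1)$. Each step raises the index by one, and the final index is $\dim X+1-m\geq2-m$. So some intermediate multidegree $(d_1',\dots,d_s')$ has index $2-m$. Use Example \ref{ex:ci} with $n=d_1'-m$, the degrees $d_2',\dots,d_s'$ and $q=1$. As $d_i'\leq d_i$, Proposition \ref{prop:ci} and Theorem \ref{thm:criterion} apply to $X$.

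(b) If $\dim X\leq2$, then $r\leq3-2m$ and (a) applies. Otherwise let $f_1$ be the polynomial \eqref{eq:second} in $M=\dim X+1$ of the $N$ coordinates, and let $f_2,\dots,f_s$ be the remaining $s-1$ coordinates. Then (C1) and (C2) hold by Proposition \ref{prop:second}, and Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{BBPZ26}

\bibitem[BS83]{BS83} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[BBPZ26]{BBPZ26} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem[CL17]{CL17} A.~Chatzistamatiou and M.~Levine, \emph{Torsion orders of complete intersections}, Algebra Number Theory \textbf{11} (2017), 1779--1835.

\bibitem[CTP16]{CTP16} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 371--397.

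\bibitem[EP05]{EP05} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Hot26]{Hot26} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem[LS24]{LS24} J.~Lange and S.~Schreieder, \emph{On the rationality problem for low degree hypersurfaces}, arXiv:2409.12834.

\bibitem[LZ25]{LZ25} J.~Lange and G.~Zhang, \emph{Torsion order and irrationality of complete intersections}, arXiv preprint, October 2025.

\bibitem[LX26]{LX26} J.~Liang and S.~Xu, \emph{Decompositions of the diagonal of complete intersections in products of projective spaces}, arXiv:2611.18966.

\bibitem[Mer08]{Mer08} A.~Merkurjev, \emph{Unramified elements in cycle modules}, J. Lond. Math. Soc. \textbf{78} (2008), 51--64.

\bibitem[Moe23]{Moe23} S.~W.~Moe, \emph{On stable rationality of polytopes}, arXiv preprint, 2023.

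\bibitem[NO22]{NO22} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem[Ros96]{Ros96} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[Sch19]{Sch19} S.~Schreieder, \emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\bibitem[Sch21a]{Sch21a} S.~Schreieder, \emph{Torsion orders of Fano hypersurfaces}, Algebra Number Theory \textbf{15} (2021), 241--270.

\bibitem[Sch21b]{Sch21b} S.~Schreieder, \emph{Unramified cohomology, algebraic cycles and rationality}, arXiv:2106.01057.

\bibitem[Voi15]{Voi15} C.~Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. \textbf{201} (2015), 207--237.

\end{thebibliography}

\end{document}
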